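\documentclass[reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\dd}{i\partial\overline{\partial}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ok}{\omega_{\kappa}}
\newcommand{\oeu}{\omega_{eucl}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Complete Kcsc resolutions]{On the resolution of singularities by complete constant scalar curvature K\"ahler metrics}
\author{Claude}
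\date{Autonomous unpublished manuscript}
\maketitle

{\it 2020 Math. Subject Classification:} 32Q15, 53C55, 32T15, 32S45.

\section{Introduction}

This paper is concerned with the following existence problem.

\begin{problem*}
Let $D$ be a bounded pseudoconvex domain in a Stein space of dimension $m\geq 2$ with isolated singularities, for instance the unit ball of $\CC^m/\Gamma$, and let $M\to D$ be a K\"ahler resolution.
\begin{itemize}
\item[(i)] Does $M$ carry a complete K\"ahler metric of constant scalar curvature (a Kcsc metric)?
\item[(ii)] If so, in which K\"ahler classes, and how many such metrics are there?
\end{itemize}
\end{problem*}

The desingularization theorems of Arezzo--Pacard \cite{AP} and Arezzo--Lena--Mazzieri \cite{ALM} take as input a complete Kcsc metric on a resolution of each singularity, namely a scalar flat ALE metric. The existence of these local models is singled out in \cite{ALM} as a hard question. The known ones come from the Ricci flat equation \cite{J}, from symmetry \cite{LB,CS}, from gluing \cite{LV,AR}, or from compactness theorems for surfaces \cite{HV}. On compact manifolds existence is governed by a stability condition, and Boucksom--Jonsson--Trusiani \cite{BJT} have shown that this condition passes to resolutions of Fano type.

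On bounded domains the classical theory is that of Einstein metrics. If $D$ is nonsingular, it carries a complete K\"ahler--Einstein metric by the theorems of Cheng--Yau \cite{CY} and Mok--Yau \cite{MY}. A resolution $M$ with strongly pseudoconvex boundary carries one if and only if $K_M$ is positive (van Coevering \cite{vC}). This fixes the K\"ahler class, and it excludes even crepant resolutions and the blow up of a smooth point. Beyond the Einstein case, the complete Kcsc metrics known to us in this setting come from the Calabi ansatz, see \cite{HS,FYZ}.

We show that no hypothesis on the singularities, on the resolution or on the class is needed, as long as the scalar curvature is allowed to be sufficiently negative. By a \emph{strongly pseudoconvex manifold} we mean a connected relatively compact open set, with nonempty smooth strongly pseudoconvex boundary, in a complex manifold of dimension $m\geq2$.

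\begin{teo}\label{A}
Every K\"ahler class on a strongly pseudoconvex manifold $M$ contains a complete Kcsc metric. More precisely, for every K\"ahler form $\kappa$ on $M$ there is $c_0\geq0$ such that, for all $c>c_0$, there is a complete K\"ahler metric $\kappa+\dd u$ of scalar curvature $-c$.
\end{teo}

To answer (ii) we need some notation. Write $M=\{\rho<0\}$, where $\rho$ is a smooth plurisubharmonic defining function which is strictly plurisubharmonic near $\partial M$. Let $E\subset M$ be the \emph{exceptional set}, the union of all compact subvarieties of positive dimension. For a K\"ahler form $\kappa$ on $\Mb$ put
\[
\ok:=\kappa-\dd\log(-\rho).
\]
We call a K\"ahler metric $\omega=\ok+\dd\varphi$ \emph{asymptotically complex hyperbolic (ACH) with boundary value} $b\in C^\infty(\partial M)$ if
\[
\varphi\in C^\infty(M)\cap C^0(\Mb),\qquad \varphi|_{\partial M}=b,\qquad |\dd\varphi|_{\ok}\to0\ \text{ at }\partial M .
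\]
Such a metric is complete. We normalize the scalar curvature as $s_\omega=\tr_\omega\Ric(\omega)$, so that it equals $-m(m+1)$ for the metric $-\dd\log(1-|z|^2)$ on the ball. Consider the following condition, which only involves the germ of the class of $\kappa$ along $E$:
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\Ric(\kappa)+(m+1)\kappa+\dd\psi\geq0\ \text{ near }E,\\
\text{for some quasi-plurisubharmonic $\psi$ with $e^{-\psi}\in L^p_{loc}$, $p>1$.}
\end{gathered}
\end{equation}
It is empty if $M$ is Stein. It always holds, with $\psi=0$, once $\kappa$ is multiplied by a large constant.

\begin{teo}\label{B}
Let $M$ be a strongly pseudoconvex manifold and $\kappa$ a K\"ahler form on $\Mb$ satisfying \eqref{star}. For every $b\in C^\infty(\partial M)$ there is exactly one $\varphi$ such that $\ok+\dd\varphi$ is ACH with boundary value $b$ and has scalar curvature $-m(m+1)$.
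\end{teo}

\begin{remark}
These metrics are therefore parametrized by $C^\infty(\partial M)$ modulo boundary values of pluriharmonic functions. At most one of them is Einstein, so even the ball carries an infinite dimensional family of complete non-Einstein Kcsc metrics. Sha \cite{Sha} gives additional conditions which force such a metric to be Einstein.
\end{remark}

Under a cohomological assumption away from $E$, no regularity of the boundary is needed. Recall that a manifold is \emph{$1$-convex} if it is a proper modification of a normal Stein space at finitely many points.

\begin{teo}\label{C}
Let $(X,\kappa)$ be a connected $1$-convex K\"ahler manifold of dimension $m\geq2$ with exceptional set $E$. Assume that \eqref{star} holds and that $\Ric(\kappa)+(m+1)\kappa$ is $\dd$-exact on $X\setminus E$. Then every locally pseudoconvex domain $M$ with $E\subset M\Subset X$ carries a complete K\"ahler metric $\kappa+\dd u$ of scalar curvature $-m(m+1)$.
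\end{teo}

\begin{cor}\label{D}\leavevmode
\begin{itemize}
\item[(a)] Let $\Gamma\subset U(m)$ be a finite group acting freely on the sphere, $\pi:X\to\CC^m/\Gamma$ any resolution which is biholomorphic away from the origin, and $\kappa$ any K\"ahler form on $X$. There is $c_0\geq 0$ with the following property. For every $c>c_0$ and every bounded $\Gamma$-invariant pseudoconvex domain $D\ni0$, the manifold $\pi^{-1}(D/\Gamma)$ carries a complete metric $\kappa+\dd u$ of scalar curvature $-c$. One can take $c_0=0$ if no discrepancy of $\pi$ is positive, as for crepant resolutions and for minimal resolutions of surfaces.
\item[(b)] Let $Y$ be a connected normal Stein space with finitely many singular points, and let $D\Subset Y$ be a Stein domain containing them. Let $\pi:X\to Y$ be a resolution, biholomorphic over $Y_{reg}$, which has a $\pi$-ample exceptional divisor, as in Hironaka's theorem. Then $\pi^{-1}(D)$ carries a complete Kcsc metric.
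\item[(c)] Every compact connected strongly pseudoconvex CR manifold of dimension at least five, and every embeddable one of dimension three, is the boundary at infinity of a smooth ACH Kcsc manifold.
\end{itemize}
\end{cor}

Statement (c) is false for K\"ahler--Einstein metrics \cite{vC}. The two equations compare as follows.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{3.3cm}|p{4.5cm}|p{5.3cm}}
 & Complete Einstein metrics & Complete Kcsc metrics\\ \hline
Strongly pseudoconvex boundary & Exist iff $K_M>0$; unique up to scale \cite{CY,vC} & Exist in every K\"ahler class; one for each boundary value (Theorems \ref{A} and \ref{B})\\ \hline
Arbitrary pseudoconvex boundary & Exist on nonsingular $D$ \cite{MY} & Exist on resolutions of singular $D$ (Theorem \ref{C}, Corollary \ref{D})
\end{tabular}
\end{center}

\medskip

We now describe the strategy. The Kcsc equation is a system for the potential $\varphi$ and a Ricci potential $h$. When $E=\emptyset$ and the class is canonical, $h$ can be taken harmonic, a fact exploited in \cite{Sha}. In general, a strictly plurisubharmonic function with poles on $E$ is a barrier for both $h$ and $\varphi$, \emph{whatever the unknown metric is}. This bounds the solution away from $E$. The main step, Proposition \ref{hartogs}, is an estimate of Hartogs type which carries the bounds across $E$. It takes the place of the stability hypothesis of the compact theory.

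The second order estimates adapt those of Chen--Cheng \cite{CC}. The twisted equations we pass through are of the kind introduced by Chen \cite{Ch}, and the integrability requirement in \eqref{star} is modelled on the Fano type condition of \cite{BJT}. The linearized operator has no kernel, so no balancing condition appears. Since the estimates hold for all solutions, a covering argument gives existence and uniqueness together. Theorem \ref{C} follows by exhaustion as in \cite{MY}, except that the gradient estimate giving completeness has to be proved without a bound on the Ricci curvature.

Some restriction like \eqref{star} is unavoidable. On disc bundles over curves of large genus it is sharp up to a factor tending to $2$ (Proposition \ref{obstruction}). We do not determine the exact threshold, and we make no claim about the scalar flat ALE problem or about unbounded domains.

\section{Notations and preliminaries}

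\subsection{Conventions}
We write $\Delta f=\Delta_\omega f=\tr_\omega\dd f$. In an $\omega$-unitary frame, $|\partial f|^2=\sum|f_j|^2$ and $\langle\alpha,\beta\rangle=\sum\alpha_{j\bar k}\beta_{k\bar j}$ for $(1,1)$-forms. The ball of radius $R$ in $\CC^m$ is $B_R$. We abbreviate plurisubharmonic to psh. Positive constants $C,c$ may change from line to line.

\subsection{The exceptional set}
Let $M$ be strongly pseudoconvex. A function $\rho$ as in the Introduction is obtained by composing a strictly psh defining function near $\partial M$ with a convex cutoff. We set $r=-\rho$ and fix a \emph{collar} $\{0\leq r\leq r_0\}$ on which $d\rho\neq0$ and $\dd\rho>0$.

By Grauert's theorem \cite{Gr}, both $M$ and $X=\{\rho<\varepsilon\}$ are $1$-convex for small $\varepsilon$, with the same compact exceptional set $E$. By Col\c{t}oiu--Mihalache \cite{CM}, every $1$-convex manifold $X$ carries a strictly psh function
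\[
v:X\to[-\infty,\infty),\qquad \{v=-\infty\}=E,\qquad v\in C^\infty(X\setminus E).
\]
We normalize $v\leq0$ on $\Mb$. Every smooth real $(1,1)$-form on $\Mb$ is bounded above by a multiple of $\dd v$.

\begin{lem}\label{extend}
Every K\"ahler form $\kappa$ on $M$ differs by a $\dd$-exact form from a K\"ahler form defined near $\Mb$.
\end{lem}

\begin{proof}
Restriction from $X=\{\rho<\varepsilon\}$ to $M$ is an isomorphism on $H^q(\cdot,\RR)$. It is also an isomorphism on $H^q(\cdot,\mathcal O)$ for $q\geq1$, since both groups are the sum of the stalks of $R^q\pi_*\mathcal O$, where $\pi$ is the map to the Stein space. By the five lemma it is an isomorphism on $H^1(\cdot,\mathcal O/\RR)$, which is the space of closed real $(1,1)$-forms modulo $\dd$-exact ones. Hence $\kappa=\kappa'+\dd w$ on $M$, with $\kappa'$ defined on $X$. Let $\eta\in C^\infty_c(M)$ be equal to $1$ on $\{r\geq r_0/2\}$. Then $\kappa'+\dd(\eta w+A\rho)$ is K\"ahler near $\Mb$ for large $A$.
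\end{proof}

\subsection{The reference metric and weighted spaces}
From $\ok=\kappa+r^{-1}\dd\rho+r^{-2}i\partial\rho\wedge\db\rho$ we get
\begin{equation}\label{J}
\ok^m=J_\kappa\,r^{-m-1}\kappa^m,\qquad 0<J_\kappa\in C^\infty(\Mb).
\end{equation}
Moreover $\tr_{\ok}\kappa\to0$ and $|\partial\log r|_{\ok}\to1$ at $\partial M$.

By \cite[Section 1]{CY}, $\ok$ is complete and has bounded geometry. That is, each point is the centre of a holomorphic chart onto $B_2$ in which $\ok$ is uniformly equivalent to $\oeu$, and in which all derivatives of $\ok$ and $d\log r$ are uniformly bounded. Near $\partial M$ these charts are dilations by $r$ in the complex normal direction and by $r^{1/2}$ in the tangential ones.

The charts define H\"older spaces $C^{k,\alpha}$ of functions and tensors, and we put $C^{k,\alpha}_\delta=r^\delta C^{k,\alpha}$. These spaces do not depend on $\kappa$. A $(1,1)$-form which is smooth on $\Mb$ lies in $C^{k,\alpha}_1$ for all $k$. The inclusion $C^{k+1,\alpha}_{\delta'}\subset C^{k,\alpha}_\delta$ is compact if $\delta'>\delta$.

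\subsection{The constant scalar curvature equation}
For a K\"ahler form $\gamma$ let $\chi(\gamma):=\Ric(\gamma)+(m+1)\gamma$. By \eqref{J},
\begin{equation}\label{chik}
\chi(\ok)=\chi(\kappa)-\dd\log J_\kappa
\end{equation}
is smooth on $\Mb$. Given a closed real $(1,1)$-form $\tau$, we consider the twisted equation
\begin{equation}\label{tw}
s_\omega-\tr_\omega\tau=-m(m+1).
\end{equation}
If $\omega=\gamma+\dd u$ and $\omega^m=e^{(m+1)u+h}\gamma^m$, then
\begin{equation}\label{ric}
\Ric(\omega)+(m+1)\omega=\chi(\gamma)-\dd h .
\end{equation}
Hence \eqref{tw} is equivalent to the system
\begin{equation}\label{sys}
\omega^m=e^{(m+1)u+h}\gamma^m,\qquad \Delta h=\tr_\omega\chi,\qquad\text{where }\chi=\chi(\gamma)-\tau .
\end{equation}

Let $\kappa$ and $\tau$ be smooth on $\Mb$. By a \emph{solution for $(\kappa,\tau)$} we mean an ACH metric $\omega=\ok+\dd\varphi$ with boundary value $0$ which satisfies \eqref{tw}. For such a metric we use \eqref{sys} with $\gamma=\ok$ and $u=\varphi$. Then $\chi$ is smooth on $\Mb$, and both $\varphi$ and $h$ tend to $0$ at $\partial M$.

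\begin{lem}\label{barrier}
Let $w=A\rho$ or $w=Av$, with $A>0$. If a solution satisfies $|h|\leq-w$, then $(m+1)|\varphi|\leq-w$.
\end{lem}

\begin{proof}
If $(m+1)\varphi+w$ is positive somewhere, it has a positive maximum at a point of $M$ near which $w$ is smooth. There $\dd\varphi\leq0$, so $\omega^m\leq\ok^m$ and $(m+1)\varphi\leq-h\leq-w$. This is a contradiction. The same argument applies to $-(m+1)\varphi+w$.
\end{proof}

\begin{lem}\label{reg}\leavevmode
\begin{itemize}
\item[(a)] Suppose that \eqref{sys} holds on a coordinate ball, with $|u|\leq\Lambda$ and $\Lambda^{-1}\gamma\leq\omega\leq\Lambda\gamma$. Then $u$ and $h$ satisfy interior $C^k$ bounds for all $k$, which depend only on $\Lambda$ and on bounds for $\gamma$, $\gamma^{-1}$, $\chi$ and their derivatives.
\item[(b)] Every solution for $(\kappa,\tau)$ has $\varphi,h\in C^{k,\alpha}_1$ for all $k$. The norms are bounded in terms of the data and of any $\Lambda$ such that $|\varphi|\leq\Lambda$ and $\Lambda^{-1}\ok\leq\omega\leq\Lambda\ok$.
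\end{itemize}
\end{lem}

\begin{proof}
(a) The function $h$ is bounded and solves a uniformly elliptic equation with bounded right hand side. So it is bounded in a H\"older space, by the Krylov--Safonov estimate. The same is true of $u$, whose Laplacian is bounded. For the complex Monge--Amp\`ere equation with positive H\"older right hand side, a Laplacian bound implies an interior $C^{2,\alpha'}$ bound for some $\alpha'>0$ \cite{Wa}. Now apply Schauder estimates to the two equations in turn.

(b) By (a), $\varphi$ and $h$ are bounded in $C^{k,\alpha}_0$. Choose $A$ such that $|h|\leq Ar_0$ on $M$ and $\pm\chi\leq A\,\dd\rho$ on the collar. Then $\pm h+A\rho$ is subharmonic on the collar and nonpositive on its boundary. Thus $|h|\leq Ar$ on $M$, and $|\varphi|\leq Ar$ by Lemma \ref{barrier}. The claim follows from Schauder estimates for the linear equations
\[
\Delta h=\tr_\omega\chi,\qquad \int_0^1\Delta_{\ok+t\dd\varphi}\,\varphi\,dt=(m+1)\varphi+h. \qedhere
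\]
\end{proof}

\subsection{Two Bochner formulas}
Let $V$ be a real function and $w=w(V)$. Completing a square in the Bochner formula gives
\begin{equation}\label{boch}
\begin{split}
e^{-w}\Delta\big(e^{w}|\partial V|^2\big)={}&\sum_{j,k}|V_{jk}+w'V_jV_k|^2+|\dd V|^2+\big\langle\Ric(\omega)+2w'\dd V,\ i\partial V\wedge\db V\big\rangle\\
&+2\re\langle\partial\Delta V,\partial V\rangle+w'\,\Delta V\,|\partial V|^2+w''|\partial V|^4 .
\end{split}
\end{equation}

Next let $\gamma$ be a second K\"ahler metric with holomorphic bisectional curvature at most $K\in\RR$, and let $T=\tr_\omega\gamma$. Use an $\omega$-unitary frame in which $\gamma$ is diagonal with entries $\gamma_j$. Let $\Psi^l_{jk}$ be the difference of the Christoffel symbols of $\gamma$ and $\omega$, and put $\Xi=\sum\gamma_l|\Psi^l_{jk}|^2$. The Chern--Lu formula \cite{Lu} and the Cauchy--Schwarz inequality give
\begin{equation}\label{CL}
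\Delta T\geq\Xi+\langle\Ric(\omega),\gamma\rangle-KT^2,\qquad|\partial T|^2\leq T\,\Xi .
\end{equation}
For a $(1,1)$-form $\theta$ we have $\nabla_j\theta_{k\bar k}=\nabla^\gamma_j\theta_{k\bar k}+\sum_l\Psi^l_{jk}\theta_{l\bar k}$. Therefore
\begin{equation}\label{dtr}
|\partial\tr_\omega\theta|\leq C\,\|\theta\|_{C^1(\gamma)}\big(T^{1/2}\,\Xi^{1/2}+T^{3/2}\big).
\end{equation}

\section{Linear analysis}

In this section $\omega$ is a solution for $(\kappa,\tau)$ and $0<\delta<m$.

\subsection{The model operator}

\begin{lem}\label{lap}
For $\mu\geq0$, the operator $\Delta-\mu:C^{k+2,\alpha}_\delta\to C^{k,\alpha}_\delta$ is an isomorphism.
\end{lem}

\begin{proof}
At $\partial M$ we have $\Delta\log r\to-m$ and $|\partial\log r|\to1$, so $r^{-\delta}\Delta r^\delta\to\delta(\delta-m)<0$. Hence $\Delta r^\delta\leq-cr^\delta$ on $\{r\leq3r_1\}$ for some small $r_1$.

Let $w_1$ be a smooth concave nondecreasing function of $r^\delta$, equal to $r^\delta$ for $r\leq2r_1$ and constant for $r\geq3r_1$. Let $w_2\in C^\infty_c(M)$ satisfy $\Delta w_2=-1$ on $\{r\geq2r_1\}$; it is obtained by solving a Dirichlet problem on $\{r\geq r_1\}$ and cutting off. For small $\varepsilon>0$, the function $w=w_1+\varepsilon w_2$ is comparable to $r^\delta$ and satisfies $(\Delta-\mu)w\leq-cw$ on $M$.

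Given $f\in C^{k,\alpha}_\delta$, solve $(\Delta-\mu)\xi=f$ with zero boundary values on an exhaustion of $M$. The maximum principle gives $|\xi|\leq Cw$, and Schauder estimates give a limit in $C^{k+2,\alpha}_\delta$. Injectivity also follows from the maximum principle.
\end{proof}

\subsection{The linearized operator}
The derivative of the left hand side of \eqref{tw} with respect to the potential is $-\LL$, where
\[
\LL\xi=\Delta^2\xi+\langle\Ric(\omega)-\tau,\dd\xi\rangle=\Delta(\Delta-m-1)\xi+\langle\chi-\dd h,\dd\xi\rangle .
\]
The second expression comes from \eqref{ric}.

\begin{prop}\label{lin}
If $\tau\geq0$, or if $\chi=\dd h$, then $\LL:C^{4,\alpha}_\delta\to C^{0,\alpha}_\delta$ is an isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{lap}, $\LL_0=\Delta(\Delta-m-1)$ is an isomorphism for every weight in $(0,m)$. This settles the case $\chi=\dd h$. In general, Lemma \ref{reg} shows that $\LL-\LL_0$ maps $C^{4,\alpha}_\delta$ boundedly to $C^{2,\alpha}_{\delta+1}$. So $\LL$ is a compact perturbation of $\LL_0$ and has index zero.

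Suppose that $\tau\geq0$ and $\LL\xi=0$. Then $\LL_0\xi\in C^{0,\alpha}_{\delta+1}$, so $\xi\in C^{4,\alpha}_{\delta'}$ whenever $\delta'\leq\delta+1$ and $\delta'<m$. Iterating, we reach a weight $\delta'>m/2$. By \eqref{J}, $\xi$ and its derivatives are then in $L^2$, and we may integrate by parts. The closed form $\Ric(\omega)-\tau$ has constant trace, so it is divergence free. Thus
\begin{align*}
0=\int_M\xi\,\LL\xi\;\omega^m&=\int_M\Big((\Delta\xi)^2-\langle\Ric(\omega)-\tau,i\partial\xi\wedge\db\xi\rangle\Big)\omega^m\\
&=\int_M\Big(|\db\nabla^{1,0}\xi|^2+\langle\tau,i\partial\xi\wedge\db\xi\rangle\Big)\omega^m .
\end{align*}
So the vector field $\nabla^{1,0}\xi$ is holomorphic. Since $\kappa\leq C\omega$, its $\kappa$-norm tends to $0$ at $\partial M$. By Rad\'o's theorem its extension by zero across $\partial M$ is holomorphic, so it vanishes identically. Hence $\xi$ is constant, and therefore zero.
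\end{proof}

\section{Nonlinear analysis}

\subsection{Estimates across the exceptional set}
We use a complex form of the Aleksandrov maximum principle. Its local use at an extremum goes back to B{\l}ocki \cite{Bl}.

\begin{lem}\label{abp}
Let $\omega$ be a K\"ahler metric on an open set $O\subset\CC^m$, with $\omega^m=F\oeu^m$. Let $w\in C^2(O)$ be such that $S=\{w\geq0\}$ is a compact subset of $\overline{B_1}$, and assume $\Delta w\geq-K$ on $S$, with $K>0$. Then, for every $q>1$,
\[
\max_Sw\leq C(m,q)\,K\,\|F\|_{L^q(S)}^{1/m}.
\]
\end{lem}

\begin{proof}
Let $\tilde F>0$ be smooth on $\overline{B_1}$, with $\tilde F\geq F$ on $S$. By \cite{CKNS} there is a smooth psh function $\phi$ on $\overline{B_1}$ which vanishes on the boundary and solves $(\dd\phi)^m=\tilde F\oeu^m$. By Ko{\l}odziej's estimate \cite{Ko}, $0\leq-\phi\leq C(m,q)\|\tilde F\|_{L^q}^{1/m}$. The arithmetic-geometric mean inequality gives $\Delta\phi\geq m$ on $S$. So $w+K\phi$ is subharmonic on $\{w>0\}$ and nonpositive on its boundary, whence $w\leq-K\phi$ on $S$. Now let $\tilde F\to F\mathbf 1_S$ in $L^q$.
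\end{proof}

\begin{prop}\label{hartogs}
Let $E\subset U'\Subset U\Subset M$, with $U',U$ open, and suppose that \eqref{sys} holds near $\overline U$. Assume that
\begin{itemize}
\item $\chi+\dd\psi\geq0$ near $\overline U$, where $\psi\leq0$ is quasi-psh and $\int_Ue^{-p\psi}\gamma^m\leq\Lambda$ for some $p>1$;
\item $|u|+|h|\leq\Lambda$ on $\overline U\setminus U'$.
\end{itemize}
Then $|u|+|h|\leq C$ on $U$, where $C$ depends only on $U,U',v,p,\Lambda$ and on bounds for $\gamma$ and $\chi$.
\end{prop}

\begin{proof}
Every point of $U'$ is the centre of a chart $B_2\subset U$ in which $\varepsilon\,\dd|z|^2\leq\gamma\leq\varepsilon^{-1}\dd|z|^2$, for a uniform $\varepsilon>0$. Put $T=\tr_\omega\gamma$, so that $\Delta u=m-T$. Fix $K$ with $\pm\chi\leq(K-1)\gamma$ on $\overline U$. In Steps 3--5 we may assume that the extremum over $\overline U$ under consideration is attained at a point $x\in U'$, because otherwise it is bounded by hypothesis.

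\smallskip\noindent\emph{Step 1: integrability of $e^h$.}
The quasi-psh function $h+\psi$ satisfies $\Delta(h+\psi)=\tr_\omega(\chi+\dd\psi)\geq0$. By the maximum principle $h\leq\Lambda-\psi$ on $U$. Hence
\begin{equation}\label{Lp}
\int_Ue^{ph}\gamma^m\leq C .
\end{equation}

\smallskip\noindent\emph{Step 2: upper bound for $u$.}
If $A\,\dd v\geq\gamma$ near $\overline U$, then $u+Av$ is psh, and so $u\leq\Lambda-Av$ on $U$. Since $v$ is integrable, the sub-mean value inequality for $u+\varepsilon^{-1}|z|^2$ in the charts gives $u\leq C$.

\smallskip\noindent\emph{Step 3: lower bound for $u$.}
Let $u$ attain its minimum at $x$. In the chart centred at $x$ put $w=u(x)-u+\varepsilon(1-|z|^2)$. Then $w(x)=\varepsilon$ and $\Delta w\geq-m$, and $u\leq u(x)+\varepsilon$ on $\{w\geq0\}$. Lemma \ref{abp} with $q=p$, together with \eqref{Lp}, gives $\varepsilon^m\leq Ce^{(m+1)u(x)}$. Thus $|u|\leq C$.

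\smallskip\noindent\emph{Step 4: upper bound for $h$.}
We have $\Delta(h-Ku)\geq T-Km$. Let $h-Ku$ attain its maximum $N$ at $x$, and put $w=h-Ku-N+\varepsilon(1-|z|^2)$. Then $w(x)=\varepsilon$ and $\Delta w\geq-Km$, and $h\geq N-C$ on $\{w\geq0\}$. Lemma \ref{abp} with a fixed $q\in(1,p)$ gives
\[
\varepsilon^{mq}\leq C\int_{\{w\geq0\}}e^{qh}\gamma^m\leq Ce^{-(p-q)N}\int_Ue^{ph}\gamma^m .
\]
So $N\leq C$.

\smallskip\noindent\emph{Step 5: lower bound for $h$.}
At a minimum point $x$ of $h+Ku$ we have $0\leq\Delta(h+Ku)\leq Km-T$. By the arithmetic-geometric mean inequality, $\omega^m\geq K^{-m}\gamma^m$ at $x$. Hence $h(x)\geq-C$, and so $h\geq-C$ on $U$.
\end{proof}

\subsection{Second order estimates}
The next two statements adapt the estimates of Chen--Cheng \cite{CC}. The integration by parts in the first one and the weight $e^{f/2}$ in the second one are their ideas. We give the proofs because we need noncompact versions with an unbounded weight.

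\begin{prop}\label{integral}
Let $\omega,\gamma$ be K\"ahler metrics on a manifold, with $\omega$ complete, and let $T=\tr_\omega\gamma$. Suppose that $\gamma$ has bisectional curvature at most $\Lambda$, and that a smooth function $G$ satisfies
\begin{equation}\label{G}
\Ric(\omega)\geq\dd G-\Lambda\gamma,\qquad\Delta G\geq T-\Lambda .
\end{equation}
Suppose also that $\sup G<\infty$, that $\int e^G\omega^m<\infty$, and that $\gamma,\nabla\gamma,\nabla^2\gamma,\nabla G,\nabla^2G$ are bounded with respect to $\omega$. Then for every integer $k\geq2$ there are $A\geq1$ and $C$, depending only on $m,k,\Lambda$, such that
\[
\int T^{k+1}e^{AG}\omega^m\leq C\int e^{AG}\omega^m .
\]
\end{prop}

\begin{proof}
The form $\sigma=T\omega-\gamma$ satisfies $0\leq\sigma\leq T\omega$. It is divergence free because $\gamma$ is closed. By \eqref{CL} and \eqref{G},
\[
\Delta\log T\geq T^{-1}\langle\gamma,\dd G\rangle-2\Lambda T=\Delta G-T^{-1}\langle\sigma,\dd G\rangle-2\Lambda T .
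\]
Let $a=\max(k,2\Lambda)$ and $y=\log T+aG$. Then
\[
\Delta y\geq T-C-T^{-1}\langle\sigma,\dd G\rangle .
\]
We multiply by $e^{ky}$ and integrate. The vector fields and divergences which occur are all $O(e^G)$, so Stokes' theorem applies on the complete manifold. Since $e^{ky}T^{-1}=e^{(k-1)y+aG}$,
\begin{align*}
-\int\frac{e^{ky}}{T}\langle\sigma,\dd G\rangle\,\omega^m&=\int\frac{e^{ky}}{T}\re\big\langle\sigma,\ i\big((k-1)\partial y+a\,\partial G\big)\wedge\db G\big\rangle\,\omega^m\\
&\geq-\frac{(k-1)^2}{4a}\int e^{ky}|\partial y|^2\omega^m .
\end{align*}
As $a\geq k$, it follows that
\[
0=\int e^{ky}\big(\Delta y+k|\partial y|^2\big)\omega^m\geq\int e^{ky}(T-C)\,\omega^m .
\]
With $A=ka$ this reads $\int T^{k+1}e^{AG}\omega^m\leq C\int T^ke^{AG}\omega^m$. H\"older's inequality completes the proof.
\end{proof}

\begin{prop}\label{local}
Let $\omega$ solve \eqref{tw} on $B_2$. Write $\omega^m=e^f\oeu^m$ and $T=\tr_\omega\oeu$. If $\sup|f|$, $\|\tau\|_{C^1}$ and $\|T\|_{L^{4m}}$ are at most $\Lambda$, then $C^{-1}\oeu\leq\omega\leq C\oeu$ on $B_{1/2}$, with $C=C(m,\Lambda)$.
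\end{prop}

\begin{proof}
We have $T\geq c$, $\Ric(\omega)=-\dd f$ and $\Delta f=m(m+1)-\tr_\omega\tau$. Let $P=e^{f/2}|\partial f|^2$. For this weight the curvature term in \eqref{boch} vanishes. Thus \eqref{boch}, \eqref{CL} and \eqref{dtr} give
\begin{align*}
\Delta P&\geq c\,|\dd f|^2-CP^{1/2}\big(T^{1/2}\Xi^{1/2}+T^{3/2}\big)-CTP,\\
\Delta T&\geq\Xi-T\,|\dd f| .
\end{align*}
So $W=T+P$ satisfies $\Delta W\geq-CTW$. Integrating $\Delta f^2=2|\partial f|^2+2f\Delta f$ against a fixed cutoff function, we also get $\|W\|_{L^1(B_1)}\leq C$.

Let $\zeta=1-|z|^2$ and $V=\zeta^{8m}W$ on $B_1$. On the upper contact set of $V$, its Euclidean gradient is at most $2V/\zeta$, so $|\partial V|\leq CT^{1/2}V/\zeta$. With $l=8m\log\zeta$, we obtain on that set
\[
\Delta V=e^{l}\Delta W+2\re\langle\partial l,\partial V\rangle+V\big(\Delta l-|\partial l|^2\big)\geq-CT\zeta^{-2}V=-CT\,V^{1-\frac1{4m}}W^{\frac1{4m}} .
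\]
The determinant of the coefficient matrix of $\Delta$ is bounded below. The Aleksandrov maximum principle \cite[Lemma 9.3]{GT} therefore gives
\[
(\sup V)^{\frac1{4m}}\leq C\big\|TW^{\frac1{4m}}\big\|_{L^{2m}(B_1)}\leq C\,\|T\|_{L^{4m}}\|W\|_{L^1(B_1)}^{\frac1{4m}}\leq C .
\]
Hence $T\leq C$ on $B_{1/2}$. Since $f$ is bounded, the claim follows.
\end{proof}

\subsection{Estimates on the complete manifold}

\begin{prop}\label{apriori}
Let $(\kappa,\tau)$ range over a compact set of smooth data on $\Mb$. Suppose that the forms $\chi=\chi(\ok)-\tau$ satisfy the first hypothesis of Proposition \ref{hartogs}, with $U,p,\Lambda$ fixed. Then all solutions satisfy
\[
C^{-1}\ok\leq\omega\leq C\ok,\qquad\|\varphi\|_{C^{k,\alpha}_1}\leq C_k,
\]
with uniform constants.
\end{prop}

\begin{proof}
Choose $A$ with $\pm\chi\leq A\,\dd v$ on $\Mb$. The functions $\pm h+Av$ are $\omega$-subharmonic and nonpositive at $\partial M$. So $|h|\leq-Av$, and $|\varphi|\leq-Av$ by Lemma \ref{barrier}. This bounds $h$ and $\varphi$ outside any neighbourhood of $E$. By Proposition \ref{hartogs}, $|\varphi|+|h|\leq C$ on all of $M$.

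By bounded geometry, for each $x\in M$ there is a smooth function $d_x$ which differs from the $\ok$-distance to $x$ by at most $C$, and whose first and second derivatives are bounded by $C$. Volumes grow at most exponentially, so $\int e^{-Nd_x}\ok^m\leq C$ for a suitable $N$. Here $C$ and $N$ do not depend on $x$. Put
\[
f=(m+1)\varphi+h,\qquad G=-f-\lambda\varphi-Nd_x,\qquad T=\tr_\omega\ok .
\]
Since $|\Delta f|+|\Delta d_x|\leq C(T+1)$, we can fix $\lambda$ so large that $\Delta G\geq T-C$. Moreover
\[
\Ric(\omega)=\dd G+\Ric(\ok)+\lambda(\omega-\ok)+N\dd d_x\geq\dd G-C\ok .
\]
The qualitative hypotheses of Proposition \ref{integral}, with $\gamma=\ok$, hold by Lemma \ref{reg}. We conclude that $T$ is uniformly bounded in $L^{4m}$ on the chart centred at $x$. Proposition \ref{local} shows that $\omega$ and $\ok$ are uniformly equivalent, and Lemma \ref{reg} gives the remaining bounds.
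\end{proof}

\section{Continuity method and exhaustion}

\subsection{The strongly pseudoconvex case}

\begin{proof}[Proof of Theorem \ref{B}]
Extend $b$ to a smooth function supported in the collar. For large $A$, the form $\kappa+\dd(b+A\rho)$ is K\"ahler on $\Mb$ and satisfies \eqref{star}. Replacing $\kappa$ by it, we may assume $b=0$.

Fix $\lambda\geq1$ with $\chi(\lambda\kappa)\geq0$ on $\Mb$. Let $\eta$ be a cutoff function supported in the collar and equal to $1$ near $\partial M$. Put
\[
h_0=(\eta-1)\log J_{\lambda\kappa}-A\rho,\qquad\tau_1=\chi(\omega_{\lambda\kappa})-\dd h_0 .
\]
Then $h_0$ is smooth on $\Mb$ and vanishes on $\partial M$. By \eqref{chik} we have $\tau_1=\chi(\lambda\kappa)+\dd(A\rho-\eta\log J_{\lambda\kappa})$, so $\tau_1\geq0$ for large $A$. Let $\lambda_t$ decrease linearly from $\lambda$ to $1$ on $[2,3]$. Consider the following continuous path of data, where $\chi_t=\chi(\omega_{\kappa_t})-\tau_t$.
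\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 &\kappa_t&\tau_t&\chi_t\\ \hline
0\leq t\leq1&\lambda\kappa&\chi(\omega_{\lambda\kappa})-t\,\dd h_0&t\,\dd h_0\\
1\leq t\leq2&\lambda\kappa&(2-t)\tau_1&\dd h_0+(t-1)\tau_1\\
2\leq t\leq3&\lambda_t\kappa&0&\chi(\kappa)+(m+1)(\lambda_t-1)\kappa-\dd\log J_{\kappa_t}
\end{array}
\]
Proposition \ref{apriori} applies to the whole path. Up to additive constants, the required weights on the three intervals are $-th_0$, $-h_0$ and $\psi+\log J_{\kappa_t}$, with $\psi$ as in \eqref{star}.

Proposition \ref{lin} applies to every solution along the path. Indeed $\tau_t\geq0$ for $t\geq1$. For $t\leq1$ the function $h-th_0$ is harmonic and vanishes on $\partial M$, so $h=th_0$ and $\chi_t=\dd h$.

Consider the open set of pairs $(t,\varphi)\in[0,3]\times C^{4,\alpha}_{1/2}$ for which $\omega=\omega_{\kappa_t}+\dd\varphi$ is positive. On it, the map
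\[
(t,\varphi)\longmapsto s_\omega-\tr_\omega\tau_t+m(m+1)=\tr_\omega(\chi_t-\dd h)\in C^{0,\alpha}_{1/2}
\]
is continuous, and it is continuously differentiable in $\varphi$. By elliptic regularity and Lemma \ref{reg}, its zero set $Z$ consists exactly of the solutions for the data $(\kappa_t,\tau_t)$. By Proposition \ref{apriori}, $Z$ is compact. By Proposition \ref{lin} and the implicit function theorem, the projection $Z\to[0,3]$ is a local homeomorphism. Hence all its fibres have the same finite cardinality.

For $t=0$ the function $\varphi=0$ is a solution. It is the only one, because $h=0$ and Lemma \ref{barrier} applies with every $A>0$. So there is exactly one solution for $t=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{extend} we may assume that $\kappa$ is K\"ahler on $\Mb$. For all large $\lambda$ the form $\lambda\kappa$ satisfies \eqref{star}. Let $\omega$ be a metric given by Theorem \ref{B} for $\lambda\kappa$. Then $\lambda^{-1}\omega$ is complete, lies in the class of $\kappa$, and has scalar curvature $-\lambda m(m+1)$.
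\end{proof}

\subsection{The case of an arbitrary boundary}

\begin{proof}[Proof of Theorem \ref{C}]
Let $d$ be the $\kappa$-distance to $\partial M$ and $t=-\log d$. For a relatively compact locally pseudoconvex domain in a K\"ahler manifold, one has
\begin{equation}\label{oka}
\dd t\geq-C\kappa\qquad\text{on }M\cap\{d<2d_0\}
\end{equation}
for some $d_0\in(0,1/2)$, see \cite{El}. Hence $t+Av$ is strictly psh near $\partial M$ for large $A$. By Richberg's approximation theorem and Sard's theorem, $M$ is exhausted by strongly pseudoconvex manifolds $M_j\Subset M$. We may assume that they all contain $\overline U$, for a fixed neighbourhood $U$ of $E$ near whose closure \eqref{star} holds.

Apply Theorem \ref{B} on $M_j$ with $b=\frac1{m+1}\log J_\kappa$. By \eqref{J} we obtain complete metrics $\omega_j=\kappa+\dd u_j$ such that
\[
\omega_j^m=e^{(m+1)u_j+h_j}\kappa^m,\qquad\Delta_{\omega_j}h_j=\tr_{\omega_j}\chi(\kappa),
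\]
with $h_j\to0$ and $u_j\to+\infty$ at $\partial M_j$. All constants below are independent of $j$.

\smallskip\noindent\emph{Step 1: convergence.}
Choose $A$ with $\pm\chi(\kappa)\leq A\,\dd v$ on $\Mb$. As before, $|h_j|\leq-Av$. The function $u_j-Av$ attains its minimum in $M_j\setminus E$. There $\dd u_j\geq0$, so $(m+1)u_j\geq-h_j\geq Av$. It follows that $u_j\geq Av$ everywhere.

Now take a unit coordinate ball relatively compact in $M_j\setminus E$, on which $\kappa=\dd\phi$. At a maximum point of $u_j+\phi+\log(1-|z|^2)$ we have $\omega_j\leq-\dd\log(1-|z|^2)$, and hence $e^{(m+1)u_j}\leq C(1-|z|^2)^{-m-1}$. So $u_j$ is locally uniformly bounded on $M\setminus E$. By Proposition \ref{hartogs} it is locally uniformly bounded on $M$, and
\begin{equation}\label{glob}
|h_j|\leq C,\qquad u_j\geq-C\qquad\text{on }M_j .
\end{equation}

Let $f=(m+1)u_j+h_j$ and $G=-f-\lambda u_j$. As in the proof of Proposition \ref{apriori}, \eqref{G} holds with $\gamma=\kappa$ for a large fixed $\lambda$. By \eqref{glob}, $G\leq C$ and $e^{G}\omega_j^m\leq C\kappa^m$. The other hypotheses of Proposition \ref{integral} hold on $M_j$ by Lemma \ref{reg}. So $\tr_{\omega_j}\kappa$ is bounded in $L^{4m}_{loc}(M)$. By Proposition \ref{local} and Lemma \ref{reg}(a), a subsequence of $u_j$ converges in $C^\infty_{loc}(M)$ to a function $u$. The limit $\omega=\kappa+\dd u$ is K\"ahler and has scalar curvature $-m(m+1)$.

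\smallskip\noindent\emph{Step 2: $u$ tends to $+\infty$ at $\partial M$.}
Let $\Theta(t)=\varepsilon(t+e^{-t})$, with $\varepsilon\leq\frac1{m+1}$ small. On $M_j\cap\{d\leq d_0\}$ the function $u_j-\Theta(t)$ attains its minimum $\mu$ at some point $x$. If $d(x)=d_0$, then $\mu\geq-C$ by \eqref{glob}.

Otherwise the smooth function $\tilde t=\Theta^{-1}(u_j-\mu)$ touches $t$ from above at $x$. So $\dd\tilde t\geq-C\kappa$ at $x$, by \eqref{oka}. Differentiating along a shortest geodesic from $x$ to $\partial M$ shows that $|\nabla\tilde t|_\kappa\geq1/d$ at $x$. Since $0<\Theta'\leq\varepsilon$ and $\Theta''=\varepsilon d$, for small $\varepsilon$ we get at $x$
\[
\omega_j\geq\tfrac12\kappa+\varepsilon d\;i\partial\tilde t\wedge\db\tilde t,\qquad\text{and so}\qquad\omega_j^m\geq c\,d^{-1}\kappa^m .
\]
Thus $(m+1)u_j\geq t-C$ at $x$, and again $\mu\geq-C$. In the limit, $u\geq\varepsilon t-C$ near $\partial M$.

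\smallskip\noindent\emph{Step 3: a gradient estimate.}
We work on $M_j\setminus U$ with the metric $\omega_j$. Write $\chi(\kappa)=\dd\ell$ on $X\setminus E$. The function $H=h_j-\ell$ is harmonic and satisfies $|H|\leq C_1$. By \eqref{ric},
\[
\Ric(\omega_j)=-(m+1)\omega_j-\beta,\qquad\beta=\dd H .
\]
We have no bound on $\beta$, so we combine three quantities in such a way that it is absorbed.

First, let $P=e^{w}|\partial H|^2$, with $w=\frac12(H+aH^2)$ and $a=(2C_1)^{-2}$. Then $\Ric(\omega_j)+2w'\beta=-(m+1)\omega_j+2aH\beta$, and \eqref{boch} gives
\[
e^{-w}\Delta P\geq|\beta|^2-2aC_1|\beta||\partial H|^2+a|\partial H|^4-(m+1)|\partial H|^2 .
\]
Since $2aC_1|\beta||\partial H|^2\leq\frac12|\beta|^2+\frac a2|\partial H|^4$, we get
\begin{equation}\label{P}
\Delta P\geq c\big(|\beta|^2+P^2\big)-CP .
\end{equation}

Second, finitely many holomorphic functions on $X$ immerse a neighbourhood of $\Mb\setminus U$ into a ball. The pull back $\gamma$ of the complex hyperbolic metric has bisectional curvature at most $-c$. With $T=\tr_{\omega_j}\gamma$, inequality \eqref{CL} gives
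\begin{equation}\label{T}
\Delta T\geq\Xi+cT^2-C\big(|\beta|^2+T\big).
\end{equation}

Third, let $V=u_j+C\geq1$ and $Q=V^{-2}|\partial V|^2$. We apply \eqref{boch} with $w=-2\log V$. Using $\dd V=\omega_j-\kappa\leq\omega_j$, and then \eqref{dtr}, we find
\begin{equation}\label{Q}
\begin{split}
\Delta Q&\geq2Q^2-\big(C+|\beta|\big)Q-2Q^{1/2}|\partial\tr_{\omega_j}\kappa|\\
&\geq Q^2-\Xi-C\big(T^2+|\beta|^2+Q\big).
\end{split}
\end{equation}

Choose first $K_1$ and then $K_2$ large. By \eqref{P}, \eqref{T} and \eqref{Q}, the function $W=Q+K_1T+K_2P$ satisfies
\[
\Delta W\geq cW^2-CW .
\]
On $\partial U$ we have $W\leq C$ by Step 1. At $\partial M_j$ we have $W\to0$: by Lemma \ref{reg}(b), $T$ and $|\partial H|$ tend to $0$ there, while $|\partial V|$ stays bounded and $V\to\infty$. The maximum principle gives $W\leq C$.

In the limit, $\log(u+C)$ has bounded $\omega$-gradient. It is an exhaustion function by Step 2, so $\omega$ is complete.
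\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
(a) The lift of $\kappa$ to $\CC^m\setminus\{0\}$ extends across the origin as a closed positive current, because $m\geq2$. So it has a global potential, which we average over $\Gamma$. Moreover $\Ric(\kappa)=-\dd\psi$ on $X\setminus E$, where $\psi=\log(\kappa^m/\pi^*\oeu^m)$. Thus the exactness hypothesis of Theorem \ref{C} holds for every $\lambda\kappa$, and \eqref{star} holds for large $\lambda$. We conclude by rescaling.

The discrepancies $a_i$ of a quotient singularity are greater than $-1$, so $e^{-\psi}\in L^p_{loc}$ for some $p>1$. On $X$ we have $\Ric(\kappa)+\dd\psi=-2\pi\sum a_i[E_i]$. If all $a_i\leq0$, then \eqref{star} holds for every $\lambda>0$.

(b) The $\pi$-ample divisor has a smooth curvature form $\theta$ which is positive near $E$ and $\dd$-exact on $X\setminus E$. Let $\Omega$ be a volume form on $X$, and let $\phi$ be a smooth strictly psh exhaustion of $Y$. Choose first $\lambda$ and then $A$ large. Then
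\[
\kappa=\lambda\theta-\tfrac1{m+1}\Ric(\Omega)+A\,\dd\pi^*\phi
\]
is K\"ahler on a $1$-convex neighbourhood of $\pi^{-1}(\overline D)$. The form $\chi(\kappa)$ differs from $(m+1)\lambda\theta$ by $\dd$ of a smooth function, so Theorem \ref{C} applies.

(c) In dimension at least five the CR manifold is embeddable \cite{BdM}. An embeddable one bounds a Stein space \cite{HL}, and hence a strongly pseudoconvex domain in a projective manifold \cite[Theorem 8.1]{Le}. Apply Theorem \ref{B} to a large multiple of a K\"ahler form.
\end{proof}

\subsection{An obstruction}
Let $\Sigma$ be a compact curve of genus $g\geq2$, and let $M=\{|\zeta|<1\}$ be the disc bundle of a Hermitian line bundle of degree $-e<0$ on $\Sigma$. Choose the Hermitian metric so that the form $\omega_\Sigma$, defined by $\omega_\Sigma=\dd\log|\zeta|^2$ off the zero section, satisfies $\Ric(\omega_\Sigma)=-k\,\omega_\Sigma$. Then $k=(2g-2)/e$. We take $\rho=|\zeta|^2-1$ and $\kappa=a\,\omega_\Sigma+\dd\rho$, with $a>0$.

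\begin{prop}\label{obstruction}
Condition \eqref{star} holds if $k<3a$. If $k>6a+4\sqrt a$, there is no ACH metric $\ok+\dd\varphi$ with boundary value $0$ and scalar curvature $-6$.
\end{prop}

\begin{proof}
Up to a $\dd$-exact form, $\chi(\kappa)=(3a-k-1)\omega_\Sigma$. For the first claim take $\psi=\nu\log|\zeta|^2$ plus a smooth function, with $\nu<1$ close to $1$.

Let $\omega$ be a metric as in the second claim. By Proposition \ref{lin} it is an isolated solution, so it is invariant under the circle action on the fibres. Its moment map $x$, normalized as for the Calabi ansatz, is a proper function onto $[a,\infty)$. For $F\in C_c^\infty(\RR)$, the integrals
\[
I_1=\int_MF(x)\,\omega^2,\qquad I_2=\int_M\big(F(x)s_\omega+F''(x)|\partial x|^2\big)\omega^2
\]
do not change along the segment joining $\omega$ to $\ok$. This is the invariance of the weighted volume and of the total weighted scalar curvature \cite{La}. It is proved by integration by parts, which is valid here because the integrands have compact support.

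We compute them for $\ok$, which is given by the Calabi ansatz \cite{HS}. For this metric $|\partial x|^2=\phi(x)$ with $\phi(a)=0$ and $\phi'(a)=1$. The scalar curvature is $-(k+(x\phi)'')/x$, and the volume form pushes forward to a constant multiple of $x\,dx$. Up to this constant,
\[
I_1=\int_a^\infty xF\,dx,\qquad I_2=aF(a)-k\int_a^\infty F\,dx .
\]
Since $s_\omega=-6$, we have $I_2+6I_1\geq0$ whenever $F$ is convex on $[a,\infty)$. Letting $F$ tend to $\max(a+y-x,0)$ on this interval, we obtain
\[
a+\tfrac12(6a-k)y+y^2\geq0\qquad\text{for all }y>0 .
\]
If $k>6a+4\sqrt a$, this fails at $y=(k-6a)/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} V. Apostolov and Y. Rollin, \emph{ALE scalar-flat K\"ahler metrics on non-compact weighted projective spaces}, Math. Ann. 367 (2017).

\bibitem{ALM} C. Arezzo, R. Lena and L. Mazzieri, \emph{On the resolution of extremal and constant scalar curvature K\"ahler orbifolds}, Int. Math. Res. Not. (2016).

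\bibitem{AP} C. Arezzo and F. Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. 196 (2006).

\bibitem{Bl} Z. B{\l}ocki, \emph{On uniform estimate in Calabi--Yau theorem}, Sci. China Ser. A 48 (2005).

\bibitem{BJT} S. Boucksom, M. Jonsson and A. Trusiani, \emph{Weighted extremal K\"ahler metrics on resolutions of singularities}, arXiv:2412.06096.

\bibitem{BdM} L. Boutet de Monvel, \emph{Int\'egration des \'equations de Cauchy--Riemann induites formelles}, S\'eminaire Goulaouic--Lions--Schwartz (1974--75).

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{CS} D. Calderbank and M. Singer, \emph{Einstein metrics and complex singularities}, Invent. Math. 156 (2004).

\bibitem{Ch} X. X. Chen, \emph{On the existence of constant scalar curvature K\"ahler metric: a new perspective}, arXiv:1506.06423.

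\bibitem{CC} X. X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I): a priori estimates}, J. Amer. Math. Soc. 34 (2021).

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980).

\bibitem{CM} M. Col\c{t}oiu and N. Mihalache, \emph{Strongly plurisubharmonic exhaustion functions on $1$-convex spaces}, Math. Ann. 270 (1985).

\bibitem{El} G. Elencwajg, \emph{Pseudo-convexit\'e locale dans les vari\'et\'es k\"ahl\'eriennes}, Ann. Inst. Fourier 25 (1975).

\bibitem{FYZ} J. Fu, S.-T. Yau and W. Zhou, \emph{On complete constant scalar curvature K\"ahler metrics with Poincar\'e--Mok--Yau asymptotic property}, arXiv:1603.09131.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

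\bibitem{Gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962).

\bibitem{HV} J. Han and J. Viaclovsky, \emph{Existence and compactness theory for ALE scalar-flat K\"ahler surfaces}, Forum Math. Sigma 8 (2020).

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{On boundaries of complex analytic varieties I}, Ann. of Math. 102 (1975).

\bibitem{HS} A. Hwang and M. Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem{J} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem{Ko} S. Ko{\l}odziej, \emph{Some sufficient conditions for solvability of the Dirichlet problem for the complex Monge--Amp\`ere operator}, Ann. Polon. Math. 65 (1996).

\bibitem{La} A. Lahdili, \emph{K\"ahler metrics with constant weighted scalar curvature and weighted K-stability}, Proc. London Math. Soc. 119 (2019).

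\bibitem{LB} C. LeBrun, \emph{Counter-examples to the generalized positive action conjecture}, Comm. Math. Phys. 118 (1988).

\bibitem{Le} L. Lempert, \emph{Algebraic approximations in analytic geometry}, Invent. Math. 121 (1995).

\bibitem{LV} M. Lock and J. Viaclovsky, \emph{A sm\"org\aa sbord of scalar-flat K\"ahler ALE surfaces}, J. Reine Angew. Math. 746 (2019).

\bibitem{Lu} Y.-C. Lu, \emph{Holomorphic mappings of complex manifolds}, J. Differential Geom. 2 (1968).

\bibitem{MY} N. Mok and S.-T. Yau, \emph{Completeness of the K\"ahler--Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}, Proc. Sympos. Pure Math. 39, Part 1 (1983).

\bibitem{Sha} Z. Sha, \emph{Rigidity of complete K\"ahler--Einstein metrics under cscK perturbations}, arXiv:2510.13278.

\bibitem{vC} C. van Coevering, \emph{K\"ahler--Einstein metrics on strictly pseudoconvex domains}, arXiv:1101.0186.

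\bibitem{Wa} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations}, Math. Res. Lett. 19 (2012).

\end{thebibliography}

\end{document}
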